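# A short proof of the PBW triangularization of Adams operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Zhou proved that every connected graded Hopf algebra has a PBW basis in which all Adams operators are upper triangular, with explicit diagonal. Their proof rests on a structure theorem obtained from the combinatorics of Lyndon words. We give a short, self-contained proof of the whole result, including the structure theorem, over any field and without finiteness assumptions. The main observation is that adjoining a suitable element $z$ to a Hopf subalgebra produces a derivation $d/dz$ whose kernel is again a Hopf subalgebra.

## 1. Introduction

### The theorem

Let $k$ be a field, $\Gamma$ a free abelian monoid, and $H=\bigoplus_{\gamma\in\Gamma}H_\gamma$ a $\Gamma$-graded Hopf algebra with $H_0=k$. The components $H_\gamma$ may be infinite-dimensional. The *Adams operators* are the convolution powers $\Psi_n=\mathrm{id}^{*n}$ for $n\in\mathbb Z$. Thus $\Psi_{-1}$ is the antipode $S$.

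For a graded subspace $A$ write $A_+=\bigoplus_{\gamma\ne0}A_\gamma$. We use the convention $0^0=1$ and put
$$
\bar\Delta x=\Delta x-x\otimes1-1\otimes x,\qquad
e=\begin{cases}\infty&\text{if }\operatorname{char}k=0,\\ p&\text{if }\operatorname{char}k=p>0.\end{cases}
$$

An *ordered family* is a family $(z_\xi)_{\xi\in\Xi}$ of homogeneous elements of nonzero degree, indexed by a totally ordered set. Given also a height function $h:\Xi\to\{2,3,\dots,\infty\}$, let $\mathcal P$ be the set of finite nondecreasing sequences $V=(\nu_1,\dots,\nu_r)$ in $\Xi$ in which each $\xi$ occurs fewer than $h(\xi)$ times. Put
$$
z_V=z_{\nu_1}\cdots z_{\nu_r},\qquad l(V)=r,\qquad \deg V=\sum_i\deg z_{\nu_i},
$$
with $z_\emptyset=1$. Let $H[\xi]$ be the span of the $z_V$ with $V\in\mathcal P$ and all entries of $V$ less than $\xi$.

Write $W<_RV$ if $\deg W=\deg V$ and, reading from the right, $W$ has the smaller entry at the first place where the sequences differ. This totally orders the sequences of each degree, since none of them is a proper suffix of another.

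Consider the following conditions.

- **(P1)** $\bar\Delta z_\xi\in H[\xi]_+\otimes H[\xi]_+$ for all $\xi$.
- **(P2)** $z_\xi^{h(\xi)}\in H[\xi]$ whenever $h(\xi)<\infty$.
- **(P3)** For $\mu<\nu$ there is $q_{\nu\mu}\in k^\times$ with $z_\nu z_\mu-q_{\nu\mu}z_\mu z_\nu\in H[\nu]$.
- **(P4)** For each $\gamma$, the set $\{\xi:\deg z_\xi=\gamma\}$ is well-ordered.

**Theorem 1.** *There is an ordered family satisfying (P1)–(P4), with all $q_{\nu\mu}=1$ and all $h(\xi)=e$, such that $(z_V)_{V\in\mathcal P}$ is a basis of $H$.*

**Theorem 2.** *For any ordered family and height function satisfying (P1)–(P4), any $n\in\mathbb Z$ and any $V\in\mathcal P$,*
$$
\Psi_n(z_V)\in n^{l(V)}z_V+\operatorname{span}\{z_W: W\in\mathcal P,\ W<_RV\}.
$$

These are Theorems 2.4 and 2.1 of Li and Zhou [LZ]. The only change of substance is that Theorem 1 is slightly more precise: in characteristic $p$, their heights are powers of $p$ or $\infty$. Together the two statements form the main theorem of [LZ]. *The Adams operators are simultaneously upper triangular on each $H_\gamma$ in the PBW basis ordered by $<_R$, with diagonal entries $n^{l(V)}$.*

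### Previous work

In characteristic zero, the Adams operators are simultaneously diagonalizable if $H$ is commutative or cocommutative; see Patras [P]. Aguiar and Lauve [AL] found their characteristic polynomials for all locally finite $H$ in characteristic zero, using the commutative graded algebra associated with the coradical filtration. That filtration also gives PBW bases [I], but it does not supply an ordering with (P1) and (P3).

The only proof of the full result that I know is that of [LZ]. It has two parts.

The basis comes from Zhou, Shen and Lu [ZSL] in characteristic zero and from Zhou [Z] in general, following a method of Kharchenko [K]. One presents $H$ as a quotient of a free algebra and lifts $\Delta$. One then develops Lyndon words, their factorizations and bracketings, straightening rules, irreducible words, and coproduct formulas for powers of brackets. These feed into a technical proposition whose proof, in the words of [ZSL], "is complicated and occupies a large part of the paper". The paper [LZ] quotes this work, and the 2026 paper of Yu and Zhou [YZ, §3.1] still obtains the basis from it.

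Triangularity is then proved in [LZ, §§3–4]. That proof uses two orders on sequences, a rearrangement lemma for arbitrary products, and coproduct and convolution formulas in many variables.

### What is new

The contribution is the proof. It uses no presentation of $H$, no Lyndon words, and no earlier PBW or structure theorem.

For Theorem 1, the commutation relations, the heights and linear independence follow from the identities
$$
\partial[z,a]=0,\qquad \partial(z^p)=0,\qquad \partial^m(az^m)=m!\,a,
$$
where $\partial z=1$ and $\partial a=0$. The ordered family is obtained by repeating one operation: insert generators of $\ker\partial$ in front of $z$. Theorem 2 reduces to a binomial computation in one variable.

Several ideas are classical. Adjoining a generator of least degree goes back to the Hopf–Borel theorems for commutative Hopf algebras; see [MM, §7]. Expanding over the kernel of a derivation with $\partial z=1$ is the familiar slice argument. The insertion process is modelled on Lazard elimination in free Lie algebras [R]. The binomial computation is a one-variable form of the one in [LZ, §4].

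### Conventions

The *weight* of $\gamma\in\Gamma$ is the sum of its coordinates. Weight is additive, and only $0$ has weight zero. The weight of a homogeneous element is that of its degree. The degree and weight of an index $\xi$ are those of $z_\xi$.

Beyond the axioms we use three elementary facts:

- $\bar\Delta(H_+)\subseteq H_+\otimes H_+$;
- $S$ reverses products;
- $S=\sum_{r\ge0}(\eta\varepsilon-\mathrm{id})^{*r}$, where $\eta$ and $\varepsilon$ are the unit and counit, and the sum is finite on each element.

A *Hopf subalgebra* means a graded subalgebra $A$ with $\Delta A\subseteq A\otimes A$. By the last fact, all $\Psi_n$ preserve degrees and Hopf subalgebras.

A homogeneous $z\in H_+$ is *primitive over $A$* if $\bar\Delta z\in A\otimes A$. The subalgebra $A\langle z\rangle$ generated by a Hopf subalgebra $A$ and such a $z$ is again a Hopf subalgebra.

For an ordered family, let $A_\xi$ be the subalgebra generated by the $z_\mu$ with $\mu<\xi$. Clearly $H[\xi]\subseteq A_\xi$. If each $z_\xi$ is primitive over $A_\xi$, then each $A_\xi$ is a Hopf subalgebra, as one checks on its generators.

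## 2. The derivation

**Lemma 3.** *Let $A$ be a Hopf subalgebra, let $z\notin A$ be primitive over $A$, and put $B=A\langle z\rangle$. There is a unique derivation $\partial$ of $B$ with $\partial A=0$ and $\partial z=1$. Its kernel $K$ has the following properties.*

*(a) $K$ is a Hopf subalgebra containing $A$ but not $z$.*

*(b) Every homogeneous element of $K\setminus A$ has greater weight than $z$.*

*(c) $[z,K]\subseteq K$, and $z^e\in K$ if $e<\infty$.*

*(d) The powers $z^i$, $0\le i<e$, are left linearly independent over $K$.*

*Proof.* Let $w$ be the weight of $z$. The algebra $B$ is spanned by products of copies of $z$ and homogeneous elements of $A_+$. Splitting by weight therefore gives
$$
B=A_{\le w}\oplus kz\oplus B_{>w}. \tag{1}
$$
Let $\phi:B\to k$ be the coefficient of $z$ in this decomposition. It kills $A$. It also kills $B_+B_+$, because a product of two homogeneous elements of $B_+$ either has weight greater than $w$ or has both factors in $A$. Hence
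$$
\phi(xy)=\phi(x)\varepsilon(y)+\varepsilon(x)\phi(y).
$$
Since $\Delta$ is multiplicative, $\partial=(\phi\otimes\mathrm{id})\Delta$ is a derivation of $B$. It kills $A$, and $\partial z=1$ because $\bar\Delta z\in A\otimes A$. It is unique because $A$ and $z$ generate $B$.

(a) The derivation $\partial$ lowers degrees by $\deg z$, so $K$ is a graded subalgebra containing $A$ but not $z$. Each of the three maps
$$
\Delta\partial,\qquad(\partial\otimes\mathrm{id})\Delta,\qquad(\mathrm{id}\otimes\partial)\Delta
$$
from $B$ to $B\otimes B$ satisfies the rule $D(xy)=D(x)\Delta(y)+\Delta(x)D(y)$, kills $A$, and sends $z$ to $1\otimes1$. So they are equal. It follows that
$$
\Delta K\subseteq(K\otimes B)\cap(B\otimes K)=K\otimes K.
$$

(b) By (1), an element of $B$ of weight at most $w$ has the form $a+cz$ with $a\in A$ and $c\in k$. Its derivative is $c$.

(c) For $a\in K$ we have $\partial(za-az)=a-a=0$. In characteristic $p$ we have $\partial(z^p)=pz^{p-1}=0$.

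(d) Suppose $\sum_{i=0}^m a_iz^i=0$ with $a_i\in K$, $a_m\ne0$ and $m<e$. Applying $\partial^m$ gives $m!\,a_m=0$, a contradiction. ∎

## 3. The PBW basis

Call an ordered family a *list* if it generates the algebra $H$ and each $z_\xi$ is primitive over $A_\xi$ and lies outside $A_\xi$. For each index of a list, Lemma 3 gives a derivation $\partial_\xi$ of $A_\xi\langle z_\xi\rangle$ with kernel $K_\xi\supseteq A_\xi$. Call $\xi$ *saturated* if $K_\xi=A_\xi$.

**Lemma 4.** *There is a list that satisfies (P4) and in which every index is saturated.*

*Proof.* **Blocks.** Let $A\subseteq B$ be Hopf subalgebras. Choose elements of $B$ by transfinite recursion as follows. Let $C$ be the subalgebra generated by $A$ and the elements already chosen. If $C\neq B$, choose a homogeneous $z\in B\setminus C$ of least weight. Then $z$ is primitive over $C$, because $\bar\Delta z\in B_+\otimes B_+$ involves only smaller weights. The chosen elements are distinct, so the process ends with $C=B$. Call the resulting well-ordered family a *block from $A$ to $B$*. In particular, a block from $k$ to $H$ is a well-ordered list $L_1$.

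**Refinement.** Given a well-ordered list $L$, form $L'$ by inserting, immediately before each $z_\xi$, a block from $A_\xi$ to $K_\xi$. This block is empty if $\xi$ is saturated. The family $L'$ is well-ordered, being a well-ordered sum of well-ordered sets. We claim that *$L'$ is a list in which every old index is saturated and keeps its derivation.*

In proving the claim, $A_\xi$, $K_\xi$ and $\partial_\xi$ refer to $L$. For $\mu<\xi$, the block before $z_\mu$ lies in $K_\mu\subseteq A_\mu\langle z_\mu\rangle\subseteq A_\xi$. So the entries of $L'$ preceding the block of $\xi$ generate exactly $A_\xi$. By the definition of a block, the new entries therefore satisfy the conditions for a list.

The predecessors of an old entry $z_\xi$ now generate $K_\xi$. This algebra contains $A_\xi$ but not $z_\xi$, so $z_\xi$ also satisfies the conditions. Moreover $K_\xi\langle z_\xi\rangle=A_\xi\langle z_\xi\rangle$, and $\partial_\xi$ kills $K_\xi$. By uniqueness, $\partial_\xi$ is still the derivation attached to $\xi$. Its kernel is now the algebra generated by the predecessors of $z_\xi$, which proves the claim.

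**Iteration.** Put $L_{d+1}=(L_d)'$ and $L_\infty=\bigcup_dL_d$. Fix an index $\xi$ of $L_d$. By the claim, the predecessors of $z_\xi$ generate the same algebra $K_\xi$ in all of $L_{d+1},L_{d+2},\dots$, and hence in $L_\infty$. So $L_\infty$ is a list in which every index is saturated.

Every entry that first appears in $L_d$ has weight at least $d$. This is clear for $d=1$. An entry that first appears in $L_{d+1}$ lies in $K_\xi\setminus A_\xi$ for an unsaturated index $\xi$ of $L_d$. Such an index first appeared in $L_d$, so Lemma 3(b) gives the induction step. Thus all entries of $L_\infty$ of weight at most $d$ belong to the well-ordered list $L_d$. This proves (P4). ∎

The next lemma is used for both theorems.

**Lemma 5.** *Suppose an ordered family and a height function satisfy (P4) and, for all $\xi$,*
$$
[z_\xi,A_\xi]\subseteq A_\xi,\qquad z_\xi^{h(\xi)}\in A_\xi\ \text{ if }h(\xi)<\infty. \tag{2}
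$$
*Then $A_\xi=H[\xi]$ for all $\xi$, and the $z_V$ with $V\in\mathcal P$ span the subalgebra generated by the family.*

*Proof.* It suffices to show that any product $x$ of members of the family, with largest index $\xi$, lies in $\sum_{i<h(\xi)}H[\xi]z_\xi^i$.

Fix $\gamma\in\Gamma$, and call a degree $\alpha$ *small* if $\gamma\in\alpha+\Gamma$. There are finitely many small degrees, so by (P4) the indices of small degree form a well-ordered set. We treat the products $x$ of small degree by induction on $\xi$ in this set.

By (2), the space $\sum_{i<h(\xi)}A_\xi z_\xi^i$ is stable under left multiplication by $A_\xi$ and by $z_\xi$. It contains $1$, so
$$
x=\sum_{i<h(\xi)}a_iz_\xi^i\qquad\text{with }a_i\in A_\xi.
$$
Taking homogeneous components, we may assume that each $a_i$ is a linear combination of products of small degree whose indices are all less than $\xi$. Each such product is empty or is covered by the induction hypothesis. Hence $a_i\in H[\xi]$. Since $\gamma$ was arbitrary, the lemma follows. ∎

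**Proof of Theorem 1.** Take the list of Lemma 4 and set $h(\xi)=e$. Since $A_\xi=K_\xi$, Lemma 3(c) gives (2). By Lemma 5, the $z_V$ span $H$ and $A_\xi=H[\xi]$. Now (P1) holds by the definition of a list, while (2) gives (P2) and (P3) with $q_{\nu\mu}=1$. Condition (P4) is part of Lemma 4.

We show that every linear relation among the $z_V$ is trivial, by induction on the number of distinct indices occurring in it. This is clear if none occur. Otherwise let $\xi$ be the largest. Write the relation as $\sum_{i<e}a_iz_\xi^i=0$, where each $a_i\in K_\xi$ is a combination of ordered monomials in the remaining indices. Lemma 3(d) gives $a_i=0$ for all $i$, and by induction all coefficients vanish. ∎

## 4. The Adams operators

**Lemma 6.** *Let $z$ be primitive over a Hopf subalgebra $A$, with $[z,A]\subseteq A$. Put $F_i=\sum_{j=0}^iAz^j$ and $F_{-1}=0$. Then for all $n\in\mathbb Z$, $a\in A$ and $i\ge0$,*
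$$
\Psi_n(az^i)\equiv n^i\,\Psi_n(a)z^i\pmod{F_{i-1}}. \tag{3}
$$

*Proof.* Since $[z,A]\subseteq A$, we have
$$
(az^r)(bz^s)\equiv abz^{r+s}\pmod{F_{r+s-1}}\qquad(a,b\in A). \tag{4}
$$
In particular $F_rF_s\subseteq F_{r+s}$. As $\Delta z\in z\otimes1+1\otimes z+F_0\otimes F_0$, expanding $\Delta(a)\Delta(z)^i$ gives, in Sweedler notation,
$$
\Delta(az^i)\in\sum_{j=0}^i\binom ij\sum a_{(1)}z^j\otimes a_{(2)}z^{i-j}\;+\sum_{r+s<i}F_r\otimes F_s. \tag{5}
$$

Formula (3) is trivial for $n=1$. For $n=-1$, the identity $(S*\mathrm{id})(z)=0$ gives $S(z)\in-z+A$. So by (4),
$$
S(az^i)=S(z)^iS(a)\equiv(-1)^iS(a)z^i\pmod{F_{i-1}}.
$$

Suppose that (3) holds for the integers $m$ and $n$. Then $\Psi_m$ and $\Psi_n$ preserve every $F_r$. Apply $\Psi_m\otimes\Psi_n$ to (5), multiply, and use (4). Modulo $F_{i-1}$ we obtain
$$
\Psi_{m+n}(az^i)\equiv\sum_{j=0}^i\binom ijm^jn^{i-j}\sum\Psi_m(a_{(1)})\Psi_n(a_{(2)})\,z^i=(m+n)^i\,\Psi_{m+n}(a)z^i.
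$$
So the set of integers for which (3) holds contains $\pm1$ and is closed under addition. It is therefore $\mathbb Z$. ∎

**Proof of Theorem 2.** By (P1), each $A_\nu$ is a Hopf subalgebra over which $z_\nu$ is primitive. We first check that $[z_\nu,A_\nu]\subseteq A_\nu$. This is clear if $z_\nu\in A_\nu$. Otherwise, apply the derivation of Lemma 3 to (P3). This gives $(1-q_{\nu\mu})z_\mu=0$, so $[z_\nu,z_\mu]\in A_\nu$ for all $\mu<\nu$. That suffices, because $[z_\nu,-]$ is a derivation. Together with (P2) this proves (2), so $A_\xi=H[\xi]$ for all $\xi$ by Lemma 5.

Now induct on $l(V)$. For $V=\emptyset$ we have $\Psi_n(1)=1$. Otherwise write $V$ as a concatenation $U\xi^i$, where $i\ge1$ and all entries of $U$ are less than $\xi$. Lemma 6 gives
$$
\Psi_n(z_V)=n^i\,\Psi_n(z_U)z_\xi^i+y,\qquad y\in\sum_{j<i}H[\xi]z_\xi^j. \tag{6}
$$

The element $y$ is homogeneous of degree $\deg V$. So it is a combination of monomials $z_W$ of that degree, with $W=T\xi^j\in\mathcal P$, $j<i$, and all entries of $T$ less than $\xi$. Equality of degrees forces $T\neq\emptyset$. Comparing the $(j+1)$-st entries from the right shows that $W<_RV$.

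By induction, $\Psi_n(z_U)-n^{l(U)}z_U$ is a combination of monomials $z_T$ with $T\in\mathcal P$ and $T<_RU$. The largest entry of such a $T$ is at most that of $U$, hence less than $\xi$. Therefore $T\xi^i\in\mathcal P$ and $T\xi^i<_RV$.

Substituting in (6) expresses $\Psi_n(z_V)$ as $n^{i+l(U)}z_V=n^{l(V)}z_V$ plus a combination of monomials $z_W$ with $W<_RV$. ∎

## 5. Remarks

**Characteristic polynomials.** Suppose every $H_\gamma$ is finite-dimensional. Let $c_\alpha$ be the number of generators of degree $\alpha$ in Theorem 1, and define $m(s,\gamma)$ by
$$
\sum_{s,\gamma}m(s,\gamma)\,u^st^\gamma=\prod_{\alpha\ne0}\Big(\sum_{0\le i<e}u^it^{i\alpha}\Big)^{c_\alpha}.
$$
Then $m(s,\gamma)$ counts the basis monomials of length $s$ and degree $\gamma$. By Theorem 2, the characteristic polynomial of $\Psi_n$ on $H_\gamma$ is $\prod_s(x-n^s)^{m(s,\gamma)}$. Setting $u=1$ gives the Hilbert series of $H$, which determines the $c_\alpha$ by induction on weight. In characteristic zero this is the theorem of Aguiar and Lauve [AL].

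**Two examples.** Let $H=k\langle x,y\rangle$ with $x,y$ primitive of degree one, in characteristic zero. Start from the list $x<y$. One refinement is
$$
x<[y,x]<[y,[y,x]]<\cdots<y,
$$
which is a step of Lazard elimination.

For $H=k[x]$ with $x$ primitive in characteristic $p$, the process gives $\cdots<x^{p^2}<x^p<x$. So the final list need not be well-ordered as a whole, and constant height $p$ may require more generators than variable heights do.

**Explicit bases.** The construction in [LZ] writes its generators as bracketed Lyndon words in a chosen generating set. That description is not part of the theorem, and Lemma 4 does not provide it. Theorem 2 holds for every family satisfying (P1)–(P4), so the proof above also covers those explicit bases.
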